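\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hn}{\hat{\nabla}}
\DeclareMathOperator{\STF}{STF}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\result}[2]{\begin{quote}\textbf{(#1)} \textit{#2}\end{quote}}

\begin{document}
\title{Comment on the conformal behavior of the Lanczos potential:\\
obstructions, and an explicit potential for generic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In the review \cite{V} Vishwakarma proposed that the Lanczos potential
$L_{\mu\nu\sigma}$ be given conformal weight $s=2$, at the price of an
algebraic constraint on its components. Riegert \cite{R} refuted the proposal
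for Ricci-flat spacetimes with Kretschmann scalar $K\neq0$. He conjectured
that it fails in most other spacetimes too, and suggested looking for a
covariant treatment with $s=3$. We show below that the constraint fails in
\textit{every} spacetime that is not conformally flat, even if it is imposed
for only two independent conformal factors (statement A). We then ask whether
any local transformation law, however complicated, can take its place, and
find a necessary condition that for analytic metrics is also sufficient on an
open dense set (B). Generic spacetimes pass this test. For them we give the
law explicitly, along with the general solution of the Weyl-Lanczos equation
and a potential built from the metric by differentiation and algebra alone
(C). A second formula supplies such a potential for generic Ricci-flat
spacetimes (D).

Lanczos potentials are known to exist locally \cite{BC,I}, but the proofs
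rely on solving differential equations. Explicit expressions have been found
for special classes, such as Petrov types III and N or spacetimes with
suitable congruences \cite{NV,ACL,AE}. The lack of a general algorithm is
noted in \cite{V,AE}, and we know of no earlier formula for the generic case.
We first recall the disputed equations, keeping the prefix ``V'' of \cite{R}
for those taken from \cite{V}. Spacetimes are four-dimensional and
Lorentzian, and all fields are smooth.

A Lanczos potential is a real tensor with
$L_{(\mu\nu)\sigma}=L_{[\mu\nu\sigma]}=0$ that satisfies
\begin{align*}
C_{\mu\nu\sigma\rho}=W_{\mu\nu\sigma\rho}[L] & \equiv L_{\mu\nu\sigma;\rho}+L_{\sigma\rho\mu;\nu}-L_{\mu\nu\rho;\sigma}-L_{\sigma\rho\nu;\mu}+g_{\nu\sigma}L_{\mu\rho}+g_{\mu\rho}L_{\nu\sigma}\\
 & \qquad-g_{\nu\rho}L_{\mu\sigma}-g_{\mu\sigma}L_{\nu\rho}+\tfrac{2}{3}L^{\lambda\kappa}{}_{\lambda;\kappa}\left(g_{\mu\sigma}g_{\nu\rho}-g_{\nu\sigma}g_{\mu\rho}\right),\tag{V4}
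\end{align*}
where $L_{\mu\nu}$ is the symmetric part of
$L_{\mu}{}^{\kappa}{}_{\nu;\kappa}-L_{\mu}{}^{\kappa}{}_{\kappa;\nu}$. For
any $L$ with these symmetries, $W[L]$ has the algebraic symmetries of a Weyl
tensor. Under $\tilde{g}_{\mu\nu}=\Omega^{2}g_{\mu\nu}$ one has
\[
\tilde{W}^{\mu}{}_{\nu\sigma\rho}[\Omega^{s}L]=\Omega^{s-2}W^{\mu}{}_{\nu\sigma\rho}[L]+(s-3)\,\Omega^{s-3}\bigl(W[\Omega L]-\Omega W[L]\bigr)^{\mu}{}_{\nu\sigma\rho},\tag{V31}
\]
and Vishwakarma's constraint, written compactly, is
\[
W[\Omega L]-\Omega W[L]=0.\tag{V32}
\]
Its left side is algebraic, and bilinear in $d\Omega$ and $L$.

These equations become short in a basis of self-dual two-forms, as used for
the Lanczos potential in \cite{E}. We identify vectors with one-forms, write
a dot for the complex-bilinear extension of the metric, and put
$\langle F,G\rangle=\tfrac{1}{2}F_{\mu\nu}G^{\mu\nu}$. Choose complex
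self-dual two-forms $\Sigma_{i}$ ($i=1,2,3$) with
$\langle\Sigma_{i},\Sigma_{j}\rangle=2\delta_{ij}$, and define skew
endomorphisms $J_{i}$ by
$(J_{i}\alpha)\cdot\beta=\langle\alpha\wedge\beta,\Sigma_{i}\rangle$. With a
suitable ordering of the basis,
\begin{equation}
J_{i}J_{j}=-\delta_{ij}+\epsilon_{ijk}J_{k},\qquad\nabla_{\mu}J_{i}=-\epsilon_{ijk}A_{j\mu}J_{k}.\label{J}
\end{equation}
The one-forms $A_{i}$ define the derivative
$D_{\mu}v_{i}=\nabla_{\mu}v_{i}+\epsilon_{ijk}A_{j\mu}v_{k}$, for which
$DJ_{i}=0$. Its curvature
$F_{i}=dA_{i}+\tfrac{1}{2}\epsilon_{ijk}A_{j}\wedge A_{k}$ has the standard
decomposition
\begin{equation}
\langle F_{i},\Sigma_{j}\rangle=\Psi_{ij}+\Lambda\delta_{ij},\qquad\Psi_{ij}=\kappa\,\Sigma_{i}^{\mu\nu}\Sigma_{j}^{\sigma\rho}C_{\mu\nu\sigma\rho}.\label{F}
\end{equation}
Here $\kappa\neq0$ is a real numerical constant, $\Lambda$ is a multiple of
the scalar curvature, and the symmetric trace-free matrix $\Psi$ determines
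$C$. In a Ricci-flat spacetime $F_{i}=\tfrac{1}{2}\Psi_{ij}\Sigma_{j}$.

We represent $L$ by the triple of one-forms
$\ell_{i\sigma}=-4\kappa\,\Sigma_{i}^{\mu\nu}L_{\mu\nu\sigma}$ and contract
eq.(V4) with $\kappa\,\Sigma_{i}^{\mu\nu}\Sigma_{j}^{\sigma\rho}$. By
(\ref{J}) the terms containing an explicit metric contribute only multiples
of $\delta_{ij}$. Hence (V4) is equivalent to
\begin{equation}
\Psi=\cW(\ell),\qquad\cW(\ell)_{ij}\equiv\STF\,\langle D\wedge\ell_{i},\Sigma_{j}\rangle=-\STF\,(J_{j}D_{\mu}\ell_{i})^{\mu},\label{WL}
\end{equation}
where STF denotes the symmetric trace-free part in $i,j$. Arbitrary complex
triples correspond one-to-one to real tensors skew in their first two
indices. The triples $\ell_{i}=J_{i}\theta$, with $\theta$ a complex
one-form, correspond to sums of a pure trace
$V_{\mu}g_{\nu\sigma}-V_{\nu}g_{\mu\sigma}$ and a totally skew tensor. We
call these triples \textit{trivial}, since $\cW$ annihilates them by
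(\ref{J}). Every solution of (\ref{WL}) therefore gives a real trace-free
Lanczos potential once its trivial part is dropped.

A rescaling leaves the $J_{i}$ unchanged. With $\Upsilon=d\ln\Omega$, it adds
to $\nabla_{X}J_{i}$ a commutator with the endomorphism $\Upsilon\wedge X$,
whose self-dual part is $\tfrac{1}{2}(J_{j}\Upsilon\cdot X)J_{j}$. This gives
the first of the rules
\begin{equation}
\tilde{A}_{i}=A_{i}+J_{i}\Upsilon,\qquad\tilde{\Psi}=\Omega^{-2}\Psi,\qquad\tilde{\cW}(\Omega\ell)=\Omega^{-1}\cW(\ell).\label{conf}
\end{equation}
The second expresses the invariance of $C^{\mu}{}_{\nu\sigma\rho}$. The third
is (V31) with $s=3$, because $\tilde{L}=\Omega^{s}L$ means
$\tilde{\ell}=\Omega^{s-2}\ell$.

We can now solve the constraint (V32). It reads $w(d\Omega,\ell)=0$, where
\[
w(\xi,\ell)_{ij}=\STF\,(J_{j}\xi)\cdot\ell_{i},
\]
and $w$ vanishes on trivial triples. Suppose that $w(\xi,\ell)=w(\eta,\ell)=0$
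at a point, for two independent real covectors. Their span contains a
non-null covector, so we may assume $\xi\cdot\xi\neq0$. Then
$\xi,J_{1}\xi,J_{2}\xi,J_{3}\xi$ is an orthogonal basis whose members have
equal norm. Expanding $\ell_{i}=a_{i}\xi+m_{ij}J_{j}\xi$, we find that the
first condition says $\STF m=0$. Since
\[
J_{i}(\theta_{0}\xi+\theta_{k}J_{k}\xi)=-\theta_{i}\xi+(\theta_{0}\delta_{ij}+\epsilon_{ikj}\theta_{k})J_{j}\xi,
\]
the trace and the skew part of $m$ can be removed by subtracting a trivial
triple. So we may take $\ell_{i}=a_{i}\xi$. The second condition then says
that $a_{(i}b_{j)}$ is a multiple of $\delta_{ij}$, where
$b_{j}=\langle\eta\wedge\xi,\Sigma_{j}\rangle$. The matrix $a_{(i}b_{j)}$ has
rank at most two, so it must vanish. But $b\neq0$, because a nonzero real
two-form has a nonzero self-dual part in Lorentzian signature. Thus $a=0$ and
$\ell$ is trivial at the point. If this happens on a dense set it happens
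everywhere, and then $\Psi=\cW(\ell)=0$. Conversely, $L=0$ is a potential
when $C=0$. We have proved:

\result{A}{Let $\Omega_{1},\Omega_{2}$ be conformal factors with
$d\Omega_{1}\wedge d\Omega_{2}\neq0$ on a dense set. A spacetime has a
Lanczos potential obeying (V32) for both of them if and only if it is
conformally flat. Any such potential is a pure trace.}

This settles the conjecture of \cite{R}, with no condition on the Ricci
tensor or on the curvature invariants.

The Schwarzschild spacetime shows that one conformal factor would not be
enough. Any spherically symmetric metric is $r^{2}$ times the product of a
two-dimensional metric and a unit sphere. Take $\Sigma_{1}$ along the
self-dual part of the area form of the spheres. Isotropy gives
$\Psi=\psi\diag(-2,1,1)$. For the product metric $J_{1}$ is parallel, so
(\ref{conf}) gives $A_{k}=J_{k}dr/r$ for $k=2,3$. Now, in Schwarzschild
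coordinates, let $\ell=(\alpha\,dr,0,0)$ with $\alpha=\alpha(t,r)$. Then
\[
D\wedge\ell=(d\alpha\wedge dr,\;\alpha A_{3}\wedge dr,\;-\alpha A_{2}\wedge dr).
\]
The last two entries contribute only a skew matrix to (\ref{WL}), and
$\langle dt\wedge dr,\Sigma_{j}\rangle=\pm\mathrm{i}\,\delta_{j1}$. Hence
$\cW(\ell)=\mp\tfrac{\mathrm{i}}{3}\,\partial_{t}\alpha\,\diag(-2,1,1)$, and
$\alpha=\pm3\mathrm{i}\,t\,\psi(r)$ gives a Lanczos potential. It obeys (V32)
for every $\Omega=\Omega(r)$.

Statement (A) rules out one particular transformation law, and one might hope
to repair it with terms involving derivatives of $\Omega$ and $L$. To cover
all such attempts, let a \textit{local law} for $g$ on an open set $U$ be any
rule with the following two properties. To each Lanczos potential $L$ of $g$
and each $\Omega>0$, given on an open subset of $U$, it assigns a Lanczos
potential $\tilde{L}$ of $\Omega^{2}g$ on that subset. The value of
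$\tilde{L}$ at a point depends only on the germs of $L$ and $\Omega$ at that
point. The rule may be nonlinear, and may depend on $g$ and on position in
any way.

For a symmetric trace-free matrix field $\phi$ write
$\phi:\Psi=\phi_{ij}\Psi_{ij}$ and $(\cD\phi)_{i}=J_{j}D\phi_{ij}$. The
equation $\cD\phi=0$ says that the tensor
$\phi_{ij}\Sigma_{i}\otimes\Sigma_{j}$ is divergence-free, so it is the
massless spin-2 field equation \cite{PR}. The product rule applied to
(\ref{WL}) gives
\begin{equation}
\phi:\cW(\ell)+(\cD\phi)_{i}\cdot\ell_{i}=-\dv(\phi_{ij}J_{j}\ell_{i}).\label{green}
\end{equation}
For $\phi=\Psi$ this is the self-dual form of the divergence identity used in
\cite{R}.

Suppose that a local law exists and that $\cD\phi=0$ near some point. On a
small neighborhood of that point fix a potential $L$, which exists by
\cite{I}. Apply the law with $\Omega=(1+h)^{-1}$, where $h>-1$ has compact
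support in the neighborhood, and call the resulting triple $\Omega\,\ell[h]$.
By (\ref{conf}), $\cW(\ell[h])=(1+h)\Psi$. The difference $\ell[h]-\ell[0]$
vanishes outside the support of $h$, by locality, and $\cW$ maps it to
$h\Psi$. Integrating (\ref{green}) for this difference yields
\[
\int h\;\phi:\Psi\,\sqrt{-g}\,d^{4}x=0.
\]
As $h$ is arbitrary, $\phi:\Psi=0$.

For the converse we take $g$ and the frame to be analytic and use the
Riquier-Janet theorem \cite{RJ}, in the following form. A linear homogeneous
system of partial differential equations with analytic coefficients can be
completed to a passive system on an open dense set. On that set the
derivatives of the unknowns (including those of order zero) divide into
principal and parametric ones. Each principal derivative equals a finite
linear combination of parametric ones, plus a linear differential operator
applied to the left sides of the original equations. Moreover, at each point
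any finitely many parametric derivatives take arbitrarily prescribed values
on some local solution.

Applied to $\cD\phi=0$, the theorem gives an identity
$\phi:\Psi=T(\cD\phi)+\rho(\phi)$, valid for all $\phi$, in which $T$ is a
linear differential operator and $\rho$ is a finite linear combination of
parametric derivatives. If $\phi:\Psi$ vanishes on every local solution, then
all coefficients of $\rho$ vanish. Let $T^{t}$ be the formal transpose of
$T$. For any function $h$ and any compactly supported $\phi$,
eq.(\ref{green}) now gives
\[
\int h\;\phi:\Psi=\int(T^{t}h)_{i}\cdot(\cD\phi)_{i}=-\int\phi:\cW(T^{t}h).
\]
So $\cW(T^{t}h)=-h\Psi$, and by (\ref{conf}) the rule
$\tilde{\ell}=\Omega\,[\ell-T^{t}(\Omega^{-1}-1)]$ is a local law. Thus:

\result{B}{If a local law exists on $U$, then $\phi:\Psi=0$ for every local
solution in $U$ of the massless spin-2 equation. If the metric is analytic
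and this condition holds, then a local law of finite differential order
exists on an open dense subset of $U$.}

In an Einstein spacetime the Bianchi identity allows $\phi=\Psi$. The real
and imaginary parts of $\Psi:\Psi$ are nonzero multiples of
$C_{\mu\nu\sigma\rho}C^{\mu\nu\sigma\rho}$ and
$C_{\mu\nu\sigma\rho}{}^{*}C^{\mu\nu\sigma\rho}$. If either invariant is
nonzero, there is no local law at all. This includes every spacetime treated
in \cite{R}. There is also no local law in a spherically symmetric spacetime
with $C\neq0$, whatever its Ricci tensor. Indeed, $\diag(-2,1,1)$ is parallel
for the product metric used above. By the conformal invariance of the
massless equation \cite{PR}, $\phi=r^{-3}\diag(-2,1,1)$ is then a solution
for $g$, and $\phi:\Psi=6\psi/r^{3}$.

We turn to spacetimes in which a law does exist, and drop the assumption of
analyticity. For a triple of functions $v_{i}$ we have
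$D\wedge Dv_{i}=\epsilon_{ikl}F_{k}v_{l}$, so (\ref{F}) and (\ref{WL}) give
\begin{equation}
\cW(Dv)=\tfrac{1}{2}(\hat{v}\Psi-\Psi\hat{v}),\qquad\hat{v}_{ik}=\epsilon_{ikl}v_{l}.\label{buch}
\end{equation}
This identity is dual to Buchdahl's constraint on spin-2 fields \cite{B}.
Andersson and Edgar \cite{AE} used its spinor form, and their calculation
shows that in types III and N a suitable multiple $v$ of the generator of
boosts gives $\cW(D(hv))=h\Psi$ for every function $h$. These types therefore
have the local law $\tilde{\ell}=\Omega\,[\ell+D((\Omega^{-1}-1)v)]$. They
also observed that the ansatz cannot give a potential for more general types.
We supply the missing components in type I by using a second curvature in the
same way. The underlying idea, that an underdetermined linear operator may
have a \textit{differential} right inverse, is Gromov's \cite{G}. His theorem
concerns operators with generic coefficients, so it does not by itself apply
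to $\cW$.

In type I we choose the $\Sigma_{i}$ so that
$\Psi=\diag(\lambda_{1},\lambda_{2},\lambda_{3})$, with distinct
$\lambda_{i}$. This fixes them up to a constant signed permutation. They are
proportional to the self-dual parts of $e_{0}\wedge e_{i}$, where $e_{a}$ is
the real principal tetrad of the Weyl tensor. The matrix (\ref{buch}) now has
zero diagonal, and
\begin{equation}
\cW(Dv)_{12}=\tfrac{1}{2}(\lambda_{2}-\lambda_{1})v_{3}\qquad\text{and cyclically}.\label{off}
\end{equation}
The off-diagonal entries can thus be given any values. The diagonal of a
trace-free matrix $\Phi$, which we write as a column $\diag\Phi$, lies in the
plane
\[
E=\{x\in\mathbb{C}^{3}:x_{1}+x_{2}+x_{3}=0\}.
\]
To reach it, let $X=(X_{1},X_{2},X_{3})$ be an $E$-valued vector field and
consider the triple $\ell=JX\equiv(J_{1}X_{1},J_{2}X_{2},J_{3}X_{3})$. From
(\ref{J}),
\begin{align*}
D_{\mu}\ell_{1} & =J_{1}\nabla_{\mu}X_{1}+A_{2\mu}J_{3}(X_{3}-X_{1})-A_{3\mu}J_{2}(X_{2}-X_{1}),\\
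-(J_{1}D_{\mu}\ell_{1})^{\mu} & =\dv X_{1}-B_{2}\cdot(X_{1}-X_{3})-B_{3}\cdot(X_{1}-X_{2}),
\end{align*}
and cyclically, where $B_{k}=-J_{k}A_{k}$ (no sum). Equivalent one-forms
appear in the study of the type I Bianchi identities in \cite{FS}. Let
$P_{k}$ be the identity matrix minus the matrix that exchanges the two
entries other than the $k$th, so that $P_{1}x=(0,x_{2}-x_{3},x_{3}-x_{2})$.
The $P_{k}$ are symmetric and take values in $E$. We regard them as operators
on $E$, where they are linearly independent and $P_{1}+P_{2}+P_{3}=3$. Define
\[
\Gamma=\sum_{k}B_{k}P_{k},\qquad\hn=\nabla-\Gamma,\qquad\cR=d\Gamma+\Gamma\wedge\Gamma.
\]
The three diagonal entries just computed already sum to zero, so
\begin{equation}
\diag\cW(JX)=\hn_{\mu}X^{\mu}.\label{diag}
\end{equation}
Since $\Gamma$ is symmetric, the curvature of $d-\Gamma$ is $-\cR^{T}$. For a
skew $E$-valued tensor $Y^{\mu\nu}$ the Ricci terms in the double divergence
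cancel, leaving
\begin{equation}
\hn_{\mu}\hn_{\nu}Y^{\mu\nu}=-\tfrac{1}{2}\cR_{\mu\nu}^{T}Y^{\mu\nu}.\label{dd}
\end{equation}

The right side of (\ref{dd}) contains no derivative of $Y$, so we can try to
invert it algebraically. Let $\gamma^{\mu\nu}=\sum_{a}e_{a}^{\mu}e_{a}^{\nu}$
be the positive-definite metric of the principal tetrad, and put
\[
\cR^{*\mu\nu}=\gamma^{\mu\alpha}\gamma^{\nu\beta}\,\overline{\cR}_{\alpha\beta},\qquad N=\tfrac{1}{2}\cR_{\mu\nu}^{T}\cR^{*\mu\nu}=\sum_{a<b}\cR_{ab}^{T}\overline{\cR}_{ab}.
\]
The operator $N$ on the plane $E$ is Hermitian and non-negative. It is
invertible exactly when the six operators $\cR_{ab}$ have no common kernel.
We call a spacetime \textit{nondegenerate} where it is of type I and
$\det N\neq0$. There we define, for any symmetric trace-free matrix field
$\Phi$,
\begin{align}
X^{\mu} & =-\hn_{\nu}\bigl(\cR^{*\mu\nu}N^{-1}\diag\Phi\bigr),\label{X}\\
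v_{3} & =\frac{2\,[\Phi-\cW(JX)]_{12}}{\lambda_{2}-\lambda_{1}}\qquad\text{and cyclically},\label{v}\\
\cP\Phi & =JX+Dv.\label{P}
\end{align}
By (\ref{diag}) and (\ref{dd}), $\cW(JX)$ has the same diagonal as $\Phi$. By
(\ref{off}), adding $Dv$ corrects the other entries and leaves the diagonal
alone. Hence
\begin{equation}
\cW(\cP\Phi)=\Phi.\label{inv}
\end{equation}
Signed permutations of the frame only relabel these formulas, and a reversal
of orientation conjugates them. The real tensor defined by (\ref{P}) is
therefore independent of all choices, and is defined on the whole
nondegenerate region.

The operator $\cP$ is also conformally covariant. By (\ref{conf}),
$\tilde{B}_{k}=B_{k}+\Upsilon$, so $\tilde{\Gamma}=\Gamma+3\Upsilon$, and
both $\cR$ and $\cR^{*\mu\nu}N^{-1}$ are invariant. A rescaling adds
$4\Upsilon$ to $\nabla$ in the divergence of a contravariant vector or skew
tensor. Since $4-3-1=0$, the $\hn$-divergence maps such objects of weight
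$-1$ to objects of weight $-1$. For $\tilde{\Phi}=\Omega^{-1}\Phi$ we thus
get $\tilde{X}^{\mu}=\Omega^{-1}X^{\mu}$. The one-forms $JX$ then acquire a
factor $\Omega$, and (\ref{v}) gives $\tilde{v}=\Omega v$. Finally,
\[
\tilde{D}(\Omega v_{i})=\Omega\,(Dv_{i}+v_{i}\Upsilon+\epsilon_{ijk}v_{k}J_{j}\Upsilon)=\Omega\,\bigl(Dv_{i}-J_{i}(v_{k}J_{k}\Upsilon)\bigr),
\]
and the last term is trivial. So, up to trivial triples,
\begin{equation}
\tilde{\cP}(\Omega^{-1}\Phi)=\Omega\,\cP\Phi.\label{cov}
\end{equation}

It remains to see that nondegeneracy is generic. It is an open condition on
the 4-jet of the metric at a point $p$, and the type I jets are dense. Take a
type I jet, use coordinates centered at $p$, and add
$\varepsilon\tau^{4}q_{\mu\nu}$ to the metric, where $\tau=\xi_{\mu}x^{\mu}$
and $\xi,q$ are real constants. In a frame that differs from the original one
by $O(|x|^{4})$, this changes $A_{k}$ by $O(|x|^{3})$ and $\Psi$ by
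$\varepsilon\tau^{2}S+O(|x|^{3})$. The constant matrix $S$ is a fixed nonzero
multiple of
$\STF\,\Sigma_{i}^{\mu\nu}\Sigma_{j}^{\sigma\rho}\xi_{\mu}\xi_{\sigma}q_{\nu\rho}$.
To diagonalize $\Psi$ again we rotate the frame through angles
$\tfrac{1}{2}\varepsilon c_{k}\tau^{2}+O(|x|^{3})$, where
$c_{3}=\pm2S_{12}/(\lambda_{1}-\lambda_{2})$ and cyclically. With the sense
of rotation chosen suitably, this adds $\varepsilon c_{k}\tau\xi+O(|x|^{2})$
to $A_{k}$. Thus $\Gamma(p)$ is unchanged, and the change in $\cR(p)$ is
exactly
\begin{equation}
\delta\cR(p)=-\varepsilon\sum_{k}c_{k}\,(\xi\wedge J_{k}\xi)\,P_{k}.\label{dR}
\end{equation}
Choose $\xi=e_{0}$, and let $q$ be spatial and trace-free with
$q_{12}q_{23}q_{31}\neq0$. Then $S_{ij}\propto q_{ij}$, so all $c_{k}\neq0$,
and $\xi\wedge J_{k}\xi$ is a nonzero multiple of $e_{0}\wedge e_{k}$. The
$P_{k}$ have no common kernel in $E$. Consequently $\det N(p)$ is a quartic
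polynomial in $\varepsilon$ with positive leading coefficient, and it is
nonzero for all small $\varepsilon\neq0$. Together with (\ref{inv}) and
(\ref{cov}), this proves:

\result{C}{Nondegeneracy holds on an open dense set of 4-jets of Lorentzian
metrics. In a nondegenerate spacetime $\cP\Psi$ is a globally defined Lanczos
potential, and its value at a point depends only on the metric and its first
seven derivatives there. The general solution of the Weyl-Lanczos equation is
\[
\ell=\cP\Psi+z-\cP\,\cW(z),
\]
with $z$ an arbitrary triple, and a local law is given by
\begin{equation}
\tilde{\ell}=\Omega\,\Bigl[\ell+\cP\bigl((\Omega^{-1}-1)\Psi\bigr)\Bigr].\label{law}
\end{equation}}

Here every solution $\ell$ is obtained by taking $z=\ell$. The count of
derivatives follows because $\cR$, $X$, $v$ and $Dv$ have orders at most
$4$, $5$, $6$ and $7$ in the metric. By (\ref{cov}), the law (\ref{law}) can
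be written for trace-free potentials as
$\tilde{\ell}-\tilde{\cP}\tilde{\Psi}=\Omega\,(\ell-\cP\Psi)$. Successive
rescalings therefore compose correctly.

Ricci-flat spacetimes are never nondegenerate, but the construction can be
adapted to them. Consider one of type I and put $\lambda=\diag\Psi$. Since
$\cD\Psi=0$, eqs.(\ref{green}) and (\ref{diag}) give
\begin{equation}
\lambda^{T}\hn_{\mu}X^{\mu}=\dv(\lambda^{T}X)\label{par}
\end{equation}
for every $E$-valued $X$. This means $d\lambda+\Gamma\lambda=0$, which
implies $\cR\lambda=0$ and $\lambda^{T}N=0$. Suppose that $\cR\neq0$. Then
$N$ has rank one and $\tr N>0$. Its image is the line
$\{f\in E:\lambda^{T}f=0\}$, on which it acts as multiplication by $\tr N$.
So (\ref{dd}) still produces that line, and by (\ref{par}) we need only a
vector field whose divergence is $\lambda^{T}\lambda$.

The Chern-Simons form \cite{CS} of the principal frame provides one. Let
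$\omega=\tfrac{1}{2}\Sigma_{1}\wedge\Sigma_{1}$, a constant multiple of the
volume form, and define $Z$ by
\[
\iota_{Z}\,\omega=2\,(A_{i}\wedge F_{i}-A_{1}\wedge A_{2}\wedge A_{3}).
\]
The exterior derivative of the right side is $2F_{i}\wedge F_{i}$. Because
$F_{i}=\tfrac{1}{2}\Psi_{ij}\Sigma_{j}$ and
$\Sigma_{i}\wedge\Sigma_{j}=2\delta_{ij}\omega$, we obtain
$\dv Z=\lambda^{T}\lambda$. Now set
\begin{equation}
H^{\mu}=\frac{\bar{\lambda}\,Z^{\mu}}{\lambda^{T}\bar{\lambda}},\qquad f=\lambda-\hn_{\mu}H^{\mu},\qquad X^{\mu}=H^{\mu}-\hn_{\nu}\left(\frac{\cR^{*\mu\nu}f}{\tr N}\right).\label{vac}
\end{equation}
Eq.(\ref{par}) gives $\lambda^{T}f=\lambda^{T}\lambda-\dv Z=0$, so
$Nf=(\tr N)f$. Eq.(\ref{dd}) then gives
$\hn_{\mu}X^{\mu}=\hn_{\mu}H^{\mu}+f=\lambda$. The diagonal of $\cW(JX)$ is
now that of $\Psi$, and (\ref{v}) corrects the other entries as before.

The excluded case is exceptional. If $\cR$ vanishes on an open set, then
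$d\phi+\Gamma\phi=0$ has two independent local solutions in $E$, and by
(\ref{green}) each is the diagonal of a massless spin-2 field. (Bell and
Szekeres \cite{BS} found that a sufficiently general vacuum spacetime admits
only the constant multiples of $\Psi$.) To see directly that $\cR\neq0$ is
generic, use (\ref{dR}) with $\xi$ null and
$q=\zeta\otimes\zeta+\bar{\zeta}\otimes\bar{\zeta}$, where $\xi$, $\zeta$,
$\bar{\zeta}$ belong to a null tetrad and $\xi\wedge\zeta$ is self-dual. This
perturbation is a transverse trace-free plane wave, so it changes the Ricci
tensor only by $O(|x|^{3})$ and preserves the vacuum equations on the 4-jet.
It has $S_{ij}\propto n_{i}n_{j}$, where
$n_{i}=\langle\xi\wedge\zeta,\Sigma_{i}\rangle$ can point in any null
direction of $\mathbb{C}^{3}$. Choose $n_{1}n_{2}n_{3}\neq0$, so that all
$c_{k}\neq0$. The two-forms $\xi\wedge J_{k}\xi$ cannot all vanish, because
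anticommuting invertible operators have no common eigenvector. The $P_{k}$
are linearly independent, so $\delta\cR(p)\neq0$. The perturbed jets belong
to actual Ricci-flat metrics, by the formal integrability of the Einstein
equations \cite{Ga}. We conclude:

\result{D}{The condition $\cR\neq0$ is open and dense among Ricci-flat 4-jets
of type I. Wherever it holds in a Ricci-flat spacetime of type I,
$\ell=JX+Dv$ is a Lanczos potential, with $X$ given by (\ref{vac}) and $v$ by
(\ref{v}) with $\Phi=\Psi$. Its value at a point depends only on the metric
and its first seven derivatives there.}

This does not conflict with (B), since (\ref{vac}) uses the vacuum equations
and a general rescaling destroys them.

Our formulas need not satisfy the Lanczos differential gauge, and they may
become singular where $\lambda_{i}-\lambda_{j}$, $\det N$ or $\tr N$ tends to
zero. Some restriction on the metric cannot be avoided. In the Nariai
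spacetime $dS_{2}\times S^{2}$ each point is fixed by an isometry acting as
$-1$ on the tangent space. Every rank-3 tensor built covariantly from that
metric therefore vanishes, although $C\neq0$.

Vishwakarma's constraint is thus tenable only when the Weyl tensor vanishes,
and in spacetimes such as Schwarzschild and Kerr no local law can replace it.
In a generic spacetime, however, the Weyl-Lanczos equation can be treated
covariantly without being altered, and both of the proposed weights have a
role. Every trace-free potential is the sum of the part $\cP\Psi$, which is
fixed by the metric and has weight $s=2$ under constant rescalings, and a
solution of the homogeneous equation, which carries Riegert's weight $s=3$
under all rescalings.

\end{document}
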